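\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\bb}{\mathrm{b}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Two-curve Green's function for $2$-SLE:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa\in(0,8)$. Zhan proved that the probability that both curves of a $2$-SLE$_\kappa$ pass within distance $r$ of an interior point is asymptotic to a constant times $Gr^{\alpha_0}$, where $G$ is explicit and $\alpha_0=\frac{(12-\kappa)(\kappa+4)}{8\kappa}$. We give a short proof of this theorem and of its analogue for the intersection of the two curves. We never grow more than one curve. A maximum principle compares the probability with the semigroup of the average of the four one-curve generators, and this average is conjugate to the generator of circular Dyson Brownian motion. The proof also improves the exponent in the relative error from $\frac{16+\kappa}{24+\kappa}$ to any number less than $1$.
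\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution SLE$_\kappa$ (\cite{S}) describes scaling limits of interfaces in critical planar lattice models; see \cite{Law,RS} for background. Its Green's function is the normalized limit of the probability that the curve enters a small disc. For one chordal curve and a Euclidean disc around an interior point, the limit was shown to exist by Lawler and Rezaei (\cite{LR}).

We consider two curves. Let $\kappa\in(0,8)$, and let $D$ be a simply connected domain with four distinct prime ends $a_1,b_1,a_2,b_2$, listed in clockwise or counterclockwise order. A pair $(\eta_1,\eta_2)$ of random curves is a $2$-SLE$_\kappa$ in $D$ with link pattern $(a_1,b_1;a_2,b_2)$ if, for $j=1,2$, the conditional law of $\eta_j$ given $\eta_{3-j}$ is chordal SLE$_\kappa$ between $a_j$ and $b_j$ in the component of $D\setminus\eta_{3-j}$ adjacent to these points. Put
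\[
\alpha_0=\frac{(12-\kappa)(\kappa+4)}{8\kappa},\qquad F={}_2F_1\Big(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\,\cdot\,\Big).
\]
For $z_0\in D$, take a conformal map $\varphi$ from $D$ onto the unit disc $\D$ with $\varphi(z_0)=0$, write $[x,y]=\frac12|\varphi(x)-\varphi(y)|$, and define
\[
G_{D;a_1,b_1;a_2,b_2}(z_0)=|\varphi'(z_0)|^{\alpha_0}\big([a_1,b_1][a_2,b_2]\big)^{\frac8\kappa-1}\big([a_1,a_2][b_1,b_2]\big)^{\frac4\kappa}
F\Big(\frac{[a_1,b_2][a_2,b_1]}{[a_1,a_2][b_1,b_2]}\Big)^{-1}.
\]

\begin{Theorem}\label{thm1}
Let $\kappa\in(0,8)$. There is $C_0\in(0,\infty)$, depending only on $\kappa$, with the following property. Let $(\eta_1,\eta_2)$ and $z_0$ be as above, $R=\dist(z_0,\pa D)$, and $\beta\in(0,1)$. Then for $0<r\le R/16$,
\begin{equation}\label{main1}
\PP[\dist(z_0,\eta_j)<r,\ j=1,2]=C_0\,G_{D;a_1,b_1;a_2,b_2}(z_0)\,r^{\alpha_0}\big(1+O((r/R)^\beta)\big),
\end{equation}
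where the implicit constant depends only on $\kappa$ and $\beta$. Moreover, for some $C_0'$ depending only on $\kappa$,
\begin{equation}\label{main2}
\PP[\dist(z_0,\eta_j)<r,\ j=1,2]\le C_0'(r/R)^{\alpha_0},\qquad r>0.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm2}
Let $\kappa\in(4,8)$. Then \eqref{main1} also holds for $\PP[\dist(z_0,\eta_1\cap\eta_2)<r]$, with $C_0$ replaced by a constant $C_1\in(0,\infty)$ depending only on $\kappa$.
\end{Theorem}

For $\beta=\beta_0:=\frac{2+\kappa/8}{3+\kappa/8}$, which is less than $\frac34$, these are Theorems 1.1 and 1.2 of Zhan \cite{Zhan}. Our aim is a simpler proof, and the larger range of $\beta$ is a by-product.

The two earlier proofs that we know of both grow several curves at once. Zhan develops optional stopping for two time parameters, builds two-parameter martingales, and constructs a commuting pair of radial SLE$_\kappa(2,2,2)$ curves. He then restricts to a random curve in the time quadrant, and solves the resulting diffusion with orthogonal polynomials. Feng, Wu and Yang \cite{FWY} treat any number $N$ of curves, for $\kappa\le4$ and with an unspecified error exponent. They grow all $2N$ ends together, relying on the theory of multi-sided radial SLE of Healey and Lawler \cite{HL}.

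Here is our approach. Take $D=\D$ and $z_0=0$, and let $p_r$ be the probability in question, as a function of the four marked points. Growing a short piece of one curve from the $j$-th point moves the marked points by a diffusion with generator $L_j$. The Markov property then says that $p_r$ is a subsolution of $\pa_t=L_j$ for one parametrization $r=r(t)$, and a supersolution for another. Such inequalities are linear, so they can be averaged over $j$ without constructing a growth process for the average. After conjugation by the Green's function, $\frac14\sum_jL_j$ becomes the generator of a Dyson Brownian motion minus $\alpha_0$. A maximum principle therefore traps $p_r$ between two expectations for this diffusion (Proposition \ref{compare}). Its drift is contracting, so one coupling gives all the mixing that we need. No multi-parameter process, commutation coupling or transition density is used.

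We use no result of \cite{Zhan,FWY,HL}, but several ideas are borrowed. Tilting by the Green's function, and extracting the constant from the inequalities \eqref{mean}, follow \cite{Zhan}. The link between Dyson Brownian motion and multiple radial SLE goes back to Cardy \cite{Cardy}, and the same diffusion is central in \cite{HL,FWY}. The identities \eqref{bpz} are known null-vector equations (cf.\ \cite{Dub}), which we verify directly. Testing a possibly nonsmooth function at an almost maximal point is a standard device for viscosity solutions (\cite{CIL,BT}). The coupling by change of measure in Lemma \ref{mix} is the method of Arnaudon, Thalmaier and Wang \cite{ATW}. What we believe to be new is the replacement of simultaneous growth by a comparison principle.

Section \ref{sec-prel} fixes notation and states the facts about $2$-SLE that we quote. Section \ref{sec-one} derives three properties of $p_r$ from the growth of one curve. Section \ref{sec-dyson} studies the averaged generator, and Section \ref{sec-comp} proves the comparison principle. Both theorems are deduced in Section \ref{sec-proofs}.

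\section{Preliminary}\label{sec-prel}

\subsection{Notation and special functions}

Fix $\kappa\in(0,8)$. Let $\bb=\frac{6-\kappa}{2\kappa}$, $\cot_2x=\cot(x/2)$ and $\D_r=\{|z|<r\}$. The letter $C$ denotes positive constants that depend only on $\kappa$ and may change from line to line.

By Euler's formula, $F(x)$ is a positive multiple of $\int_0^1[y(1-y)(1-xy)]^{4/\kappa-1}dy$. As $\kappa<8$, it is positive and continuous on $[0,1]$. Let $\Psi(x)=x^{2/\kappa}F(x)$, and let a dot denote $x\frac{d}{dx}$. The hypergeometric equation $x(1-x)F''+(\frac8\kappa-2x)F'-\frac4\kappa(1-\frac4\kappa)F=0$ is equivalent to
\begin{equation}\label{ode}
\kappa\ddot\Psi+(4-\kappa)\frac{1+x}{1-x}\dot\Psi-4\bb\Psi=0.
\end{equation}
The function $\Psi$ is increasing on $(0,1)$. For $\kappa\ge4$ this follows from the integral. For $\kappa<4$, we have $\dot\Psi>0$ near $0$, and at a first zero of $\dot\Psi$ equation \eqref{ode} would give $\ddot\Psi>0$, which is impossible.

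Let
\[
\X=\{\theta\in\R^4:\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+2\pi\},\qquad \X_0=\{\theta\in\X:\textstyle\sum_j\theta_j=0\}.
\]
All functions on $\X$ below are invariant under adding a common constant to the coordinates, so we also view them as functions on the bounded set $\X_0$. Write $\pa_j=\pa/\pa\theta_j$ and $s_{jk}=|\sin\frac{\theta_j-\theta_k}2|$. By Ptolemy's identity $s_{13}s_{24}=s_{12}s_{34}+s_{14}s_{23}$, the cross-ratio $\chi=\frac{s_{14}s_{23}}{s_{13}s_{24}}$ lies in $(0,1)$. It satisfies
\begin{equation}\label{dchi}
\pa_1\log\chi=\tfrac12\big(\cot_2(\theta_3-\theta_1)-\cot_2(\theta_4-\theta_1)\big)>0.
\end{equation}
Define
\begin{gather*}
Z=(s_{12}s_{34})^{-2\bb}\Psi(\chi),\qquad Z_*=\prod_{j<k}s_{jk}^{2/\kappa},\\
G=\frac{Z_*}Z=\frac{(s_{12}s_{34})^{\frac8\kappa-1}(s_{13}s_{24})^{\frac4\kappa}}{F(\chi)},\qquad
\til G(\theta)=G(\theta_2,\theta_3,\theta_4,\theta_1+2\pi).
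\end{gather*}
Since $s_{12}s_{34}\le s_{13}s_{24}\le1$,
\begin{equation}\label{Gbound}
C^{-1}(s_{12}s_{34})^{\frac{12}\kappa-1}\le G\le C(s_{12}s_{34})^{\frac8\kappa-1},\qquad \til G\le C(s_{23}s_{14})^{\frac8\kappa-1}.
\end{equation}
In particular $G$ is bounded, and
\begin{equation}\label{compact}
\{\theta\in\X_0:G(\theta)\ge c,\ \til G(\theta)\ge c\}\quad\text{is compact for every }c>0.
\end{equation}

\subsection{$2$-SLE in radial coordinates}

We quote the following standard facts, which are also the starting point of \cite{Zhan}.
\begin{enumerate}
\item[(a)] For $\kappa\in(0,8)$, the $2$-SLE$_\kappa$ with a given link pattern exists, is unique in law, and is conformally invariant (\cite{MS2,MSW}, \cite[Proposition 6.10]{Wu}). By the reversibility of chordal SLE$_\kappa$ (\cite{Zrev,MS3}), either curve may be traced from either end.
\item[(b)] Trace one curve up to a stopping time at which it has neither ended nor separated the other three marked points from each other. Given this initial piece, the remaining pair is a $2$-SLE$_\kappa$ in the remaining domain. This follows from (a) and the Markov property of chordal SLE$_\kappa$.
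\item[(c)] Each curve is a hypergeometric SLE$_\kappa$ (\cite[Section 3 and Proposition 6.10]{Wu}). That is, suppose it runs from $0$ to $\infty$ in the upper half-plane, and the other curve has endpoints $x,y$ with $0<x/y<1$. Before $x$ is swallowed, its law is locally that of chordal SLE$_\kappa$, with Loewner maps $g_t$ and driving function $W_t$, weighted by the local martingale
\[
\Big(\frac{g_t'(x)g_t'(y)}{(g_t(x)-g_t(y))^2}\Big)^{\bb}\,\Psi\Big(\frac{g_t(x)-W_t}{g_t(y)-W_t}\Big).
\]
\end{enumerate}

For $\theta\in\X$, let $\PP_\theta$ be the law of $2$-SLE$_\kappa$ in $\D$ with link pattern $(e^{i\theta_1},e^{i\theta_2};e^{i\theta_3},e^{i\theta_4})$. Fix $j\in\{1,2,3,4\}$. To \emph{grow from $j$} means to trace the curve that starts at $e^{i\theta_j}$, up to the first time $T$ at which it ends or separates $0$ from another marked point. We parametrize it by radial capacity, and from now on $g_t$ denotes the radial Loewner maps:
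\begin{equation}\label{loewner}
\pa_tg_t(z)=g_t(z)\frac{e^{i\Theta_j(t)}+g_t(z)}{e^{i\Theta_j(t)}-g_t(z)},\qquad g_0(z)=z.
\end{equation}
For $k\ne j$ write $g_t(e^{i\theta_k})=e^{i\Theta_k(t)}$, where $\Theta$ is continuous and $\Theta(0)=\theta$. Then $T$ is the exit time of $\Theta$ from $\X$, and on $[0,T)$,
\begin{equation}\label{sde}
d\Theta_j=\sqrt\kappa\,dB+\kappa\,\pa_j\log Z(\Theta)\,dt,\qquad d\Theta_k=\cot_2(\Theta_k-\Theta_j)\,dt\quad(k\ne j),
\end{equation}
with $B$ a standard Brownian motion. Indeed, chordal SLE$_\kappa$ is radial SLE$_\kappa(\kappa-6)$ with the force point at its target (\cite[Theorem 3]{SW}), which gives the drift $\kappa\pa_j\log(s_{12}s_{34})^{-2\bb}$. The weight in (c) is $\Psi(\chi(\Theta))$ times a process of finite variation, so Girsanov's theorem adds the drift $\kappa\pa_j\log\Psi(\chi)$. The generator of \eqref{sde} is
\[
L_j=\frac\kappa2\pa_j^2+\kappa(\pa_j\log Z)\pa_j+V_j,\qquad\text{where }V_j=\sum_{k\ne j}\cot_2(\theta_k-\theta_j)\pa_k.
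\]

\section{Growing a Single Curve}\label{sec-one}

We prove the two theorems together. For an open set $U\subset\D$, let $E(U)$ be the event that both $\eta_1$ and $\eta_2$ meet $U$ (for Theorem \ref{thm1}), or the event that $\eta_1\cap\eta_2$ meets $U$ (for Theorem \ref{thm2}). Let
\[
p_r(\theta)=\PP_\theta[E(\D_r)],\qquad 0<r<1.
\]
This is nondecreasing and left-continuous in $r$.

Let $k_\pm(r)=r/(1\pm r)^2$. The functions $k_+$ and $k_-$ are increasing bijections from $(0,1)$ onto $(0,\frac14)$ and $(0,\infty)$, respectively. By \eqref{loewner}, $\pa_t\log|g_t|$ lies between $\frac{1-|g_t|}{1+|g_t|}$ and its reciprocal. Equivalently, $\pa_t\log k_+(|g_t|)\le1\le\pa_t\log k_-(|g_t|)$. So as long as $e^tk_+(r)<\frac14$, the growing curve has not met $\D_r$, and
\begin{equation}\label{discs}
\D_{r_-(t)}\subset g_t(\D_r)\subset\D_{r_+(t)},\qquad\text{where }k_\pm(r_\pm(t))=e^tk_\pm(r).
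\end{equation}
If $\sigma<T$ is a stopping time with $e^\sigma k_+(r)<\frac14$, then by (a) and (b) the conditional probability of $E(\D_r)$, given the growth up to $\sigma$, equals
\begin{equation}\label{markov}
\PP_{\Theta(\sigma)}[E(U)]\quad\text{evaluated at }U=g_\sigma(\D_r).
\end{equation}

Our first lemma is a weak form of continuity. In upper and lower limits as $\theta\to\theta^*$, we always allow $\theta=\theta^*$.

\begin{Lemma}\label{cont}
If $0<r<r'<1$ and $\theta^*\in\X$, then $\limsup_{\theta\to\theta^*}p_r(\theta)\le\liminf_{\theta\to\theta^*}p_{r'}(\theta)$.
\end{Lemma}

\begin{proof}
Let $\theta^n\to\theta^*$ and $\vartheta^n\to\theta^*$. Under $\PP_{\theta^n}$, grow from $1$ up to the first time $\sigma_n$ at which $\chi(\Theta)=\chi(\vartheta^n)$, or $\Theta$ leaves a fixed small ball around $\theta^*$, or a fixed small time has elapsed. In that ball, $\chi(\Theta)$ has bounded coefficients, and by \eqref{dchi} its diffusion coefficient is bounded away from $0$. Since $\chi(\theta^n)-\chi(\vartheta^n)\to0$, the first alternative occurs with probability tending to $1$, and $(\sigma_n,\Theta(\sigma_n))\to(0,\theta^*)$ in probability.

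When the cross-ratios agree, a M\"obius automorphism $M_n$ of $\D$ sends $e^{i\Theta_k(\sigma_n)}$ to $e^{i\vartheta^n_k}$ for all four $k$. It tends to the identity in probability. By \eqref{discs}, $M_n(g_{\sigma_n}(\D_r))\subset\D_{r'}$ with probability tending to $1$. So \eqref{markov} and conformal invariance give $p_r(\theta^n)\le p_{r'}(\vartheta^n)+o(1)$.
\end{proof}

Together with left-continuity in $r$, the lemma shows that $p_r(\theta)$ is lower semicontinuous in $(r,\theta)$, and hence Borel. Taking expectations in \eqref{markov} and using \eqref{discs}, we get the following.

\begin{Lemma}\label{step}
Grow from any $j$, and let $\sigma<T$ be a stopping time with $e^\sigma k_+(r)<\frac14$. Then
\[
\EE_\theta\big[p_{r_-(\sigma)}(\Theta(\sigma))\big]\le p_r(\theta)\le\EE_\theta\big[p_{r_+(\sigma)}(\Theta(\sigma))\big].
\]
\end{Lemma}

The last lemma of this section will serve as a boundary condition.

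\begin{Lemma}\label{bdry}
For any $\rho\in(0,1)$ and $\eps>0$, we have $p_\rho\le\eps+nG$ on $\X$ for all large enough $n$.
\end{Lemma}

\begin{proof}
Fix $\delta>0$ with $e^\delta k_+(\rho)<\frac14$, and grow from $1$. If $T\le\delta$, then $\D_\rho$ lies in the component of $\D\setminus\eta_1[0,T]$ that contains $0$. If $\eta_1$ ends at time $T$ or separates $0$ from its target, it never enters this component afterwards. If it separates $0$ from an endpoint of $\eta_2$, then $\eta_2$ does not enter the component. Hence $p_\rho(\theta)\le\PP_\theta[T>\delta]$.

By \eqref{sde}, the gap $Y=\Theta_2-\Theta_1$ satisfies
\[
dY=-\sqrt\kappa\,dB+\Big(\frac{\kappa-4}2\cot_2Y-\kappa\,\pa_1\log\Psi(\chi)\Big)dt.
\]
By \eqref{dchi} and the monotonicity of $\Psi$, the drift is at most $(\kappa-4)^+/Y$ while $Y\le1$. Let $\gamma=1-\frac\kappa8$ and $c=\gamma\big(\frac{\kappa^2}{16}-(\kappa-4)^+\big)>0$. By It\^o's formula, the drift of $Y^\gamma$ is then at most $-cY^{\gamma-2}\le-c$. So if $Y(0)<1$, then $Y(t)^\gamma+ct$ is a positive local supermartingale on $[0,T)$ until $Y$ hits $1$. The maximal inequality gives
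\[
\PP_\theta[T>\delta]\le\frac{(\theta_2-\theta_1)^\gamma}{\min(1,c\delta)},
\]
and this is trivial if $Y(0)\ge1$. By symmetry, $p_\rho$ obeys the same bound with $\theta_4-\theta_3$ in place of $\theta_2-\theta_1$.

Thus on $\{p_\rho>\eps\}$ both gaps are bounded away from $0$. Their sum is less than $2\pi$, so each is also bounded away from $2\pi$. By \eqref{Gbound}, $G$ is bounded away from $0$ on this set, and the lemma follows.
\end{proof}

\section{The Averaged Generator}\label{sec-dyson}

Define
\[
\LL=\frac\kappa8\Delta+v\cdot\nabla,\qquad v_j(\theta)=\frac12\sum_{k\ne j}\cot_2(\theta_j-\theta_k)=\frac\kappa8\,\pa_j\log Z_*^4.
\]

\begin{Lemma}\label{conj}
For every smooth $f$ on $\X$, we have $\frac14\sum_{j=1}^4L_j(Gf)=G\,(\LL-\alpha_0)f$. Moreover, $\LL(1/G)=\alpha_0/G$ and $\LL(1/\til G)=\alpha_0/\til G$.
\end{Lemma}

\begin{proof}
Let $A_j=\frac\kappa2\pa_j^2+V_j-\frac\bb2\sum_{k\ne j}s_{jk}^{-2}$. We first check that
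\begin{equation}\label{bpz}
A_jZ_*=-\frac{15}{2\kappa}Z_*,\qquad A_jZ=\frac{\bb(\kappa-2)}4Z.
\end{equation}
The cyclic shift of the labels by two and the reflection $\theta\mapsto-(\theta_4,\theta_3,\theta_2,\theta_1)$ preserve $Z$ and $Z_*$, so we may take $j=1$. Put $c_k=\cot_2(\theta_k-\theta_1)$. For distinct $k,l\in\{2,3,4\}$,
\[
s_{1k}^{-2}=2\pa_1c_k=1+c_k^2,\quad \pa_1\log s_{1k}=-\frac{c_k}2,\quad V_1\log s_{1k}=\frac{c_k^2}2,\quad V_1\log s_{kl}=-\frac{1+c_kc_l}2.
\]
Hence
\[
\frac{A_1Z_*}{Z_*}=\frac1{2\kappa}\Big(\sum_kc_k\Big)^2-\Big(\frac14+\frac\bb2\Big)\sum_k(1+c_k^2)+\frac1\kappa\sum_kc_k^2-\frac1\kappa\sum_{k<l}(1+c_kc_l)=-\frac{15}{2\kappa}.
\]
Next let $Z_0=(s_{12}s_{34})^{-2\bb}$ and $\ell=c_3-c_4$. The same formulas give
\begin{gather*}
\frac{A_1Z_0}{Z_0}=\frac{\bb(\kappa-2)}4-\frac\bb2\ell^2,\qquad\pa_1\log Z_0=\bb c_2,\\
\pa_1\log\chi=\frac\ell2,\qquad\pa_1^2\log\chi=\frac\ell4(c_3+c_4),\qquad V_1\log\chi=-\frac\ell2(c_2+c_3+c_4).
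\end{gather*}
Since $Z=Z_0\Psi(\chi)$, we obtain
\[
A_1Z-\frac{\bb(\kappa-2)}4Z=\frac{\ell^2Z_0}8\Big(\kappa\ddot\Psi+(4-\kappa)\frac{2c_2-c_3-c_4}\ell\dot\Psi-4\bb\Psi\Big).
\]
As $\chi=\frac{c_2-c_3}{c_2-c_4}$, we have $\frac{2c_2-c_3-c_4}{\ell}=\frac{1+\chi}{1-\chi}$. So the right side vanishes by \eqref{ode}, and \eqref{bpz} is proved.

By the product rule, $L_jf=Z^{-1}\big(A_j-\frac{\bb(\kappa-2)}4\big)(Zf)$. Since $ZG=Z_*$ and $\frac{\bb(\kappa-2)}4+\frac{15}{2\kappa}=\alpha_0$, this gives
\[
G^{-1}L_j(Gf)=\frac\kappa2\pa_j^2f+\sum_{k\ne j}\cot_2(\theta_j-\theta_k)(\pa_jf-\pa_kf)-\alpha_0f.
\]
Averaging over $j$ proves the first claim. Taking $f=1/G$ gives $\LL(1/G)=\alpha_0/G$. The identity for $\til G$ follows because $\LL$ commutes with the cyclic shift of the labels.
\end{proof}

The operator $\LL$ generates the circular Dyson Brownian motion
\begin{equation}\label{dyson}
dX=\frac{\sqrt\kappa}2\,dB+v(X)\,dt,
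\end{equation}
where $B$ is now a standard Brownian motion in $\R^4$. By Lemma \ref{conj}, $e^{-\alpha_0t}(1/G+1/\til G)(X_t)$ is a positive local martingale. So by \eqref{compact}, $X$ never leaves $\X$. Let $P_tf(\theta)=\EE[f(X_t)\,|\,X_0=\theta]$.

We use three general facts about non-exploding elliptic diffusions with smooth coefficients.
\begin{itemize}
\item Since $v=\frac\kappa8\nabla\log Z_*^4$, the probability measure $\mu$ on $\X_0$ with density proportional to $Z_*^4$ is invariant: $\mu(P_tf)=\mu(f)$.
\item For bounded Borel $f$, the function $P_tf(\theta)$ is smooth on $(0,\infty)\times\X$ and satisfies $\pa_tP_tf=\LL P_tf$.
\item For such $f$, all limit points of $P_tf(\theta)$ as $(t,\theta)\to(0,\theta^*)$ lie between the lower and upper limits of $f$ at $\theta^*$.
\end{itemize}

\begin{Lemma}\label{mix}
We have $\mu(1/G)<\infty$. For $t\ge\frac12$ and bounded Borel $f$,
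\[
\|P_tf-\mu(f)\|_\infty\le Ce^{-t}\|f\|_\infty,\qquad\|P_t(1/G)\|_\infty\le C.
\]
\end{Lemma}

\begin{proof}
Suppose that $x,y\in\X$ and that $\xi=x-y$ has coordinate sum zero. Since $\cot_2'\le-\frac12$ on $(0,2\pi)$,
\begin{equation}\label{contract}
\begin{split}
\xi\cdot(v(x)-v(y))&=\frac12\sum_{j<k}(\xi_k-\xi_j)\big(\cot_2(x_k-x_j)-\cot_2(y_k-y_j)\big)\\
&\le-\frac14\sum_{j<k}(\xi_k-\xi_j)^2=-|\xi|^2.
\end{split}
\end{equation}

Now fix $x,y\in\X_0$ and $t\ge\frac12$, and let $a=2|x-y|/(e^{2t}-1)$. Let $X$ solve \eqref{dyson} from $x$. Let $Y$ solve it from $y$ with $dB_s$ replaced by $dB_s+\zeta_s\,ds$, where
\[
\zeta_s=\frac{2ae^s}{\sqrt\kappa}\,\frac{X_s-Y_s}{|X_s-Y_s|}
\]
until $Y$ meets $X$ or leaves $\X$, and $\zeta_s=0$ afterwards. After a meeting, $Y=X$. As $\X_0$ is bounded,
\[
\int_0^t|\zeta_s|^2ds\le\frac{8|x-y|^2}{\kappa(e^{2t}-1)}\le Ce^{-2t}.
\]
Therefore $N=\exp(-\int_0^t\zeta\cdot dB-\frac12\int_0^t|\zeta|^2ds)$ has mean $1$, and $\EE[N^m]\le\exp(Cm^2e^{-2t})$ for $m\ge1$. Under the equivalent measure $N\,d\PP$, the process $Y$ solves \eqref{dyson} on $[0,t]$. In particular it stays in $\X$.

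The coordinate sum of $X-Y$ remains zero, because $\sum_jv_j=0$. So \eqref{contract} gives $\frac d{ds}(e^s|X_s-Y_s|)\le-ae^{2s}$ before the meeting time. By the choice of $a$, we get $X_t=Y_t$. Thus, for $f$ bounded or nonnegative,
\begin{equation}\label{couple}
P_tf(y)=\EE[Nf(X_t)].
\end{equation}
It follows that $|P_tf(y)-P_tf(x)|\le(\EE[N^2]-1)^{1/2}\|f\|_\infty\le Ce^{-t}\|f\|_\infty$. Integrating in $x$ against $\mu$ proves the first inequality.

Let $q=1+\frac\kappa8$. Both $q(\frac8\kappa-1)$ and $\frac{4q}\kappa$ are less than $\frac8\kappa$. So $Z_*^4G^{-q}$ is bounded, and $\mu(G^{-q})<\infty$. By \eqref{couple} and H\"older's inequality, $(P_t(1/G)(y))^q\le CP_t(G^{-q})(x)$. Integrating in $x$ against $\mu$ proves the second inequality.
\end{proof}

\section{A Comparison Principle}\label{sec-comp}

\begin{Proposition}\label{compare}
Let $0<\rho<1$, $0<r\le\rho/4$, and $t_\pm=\log(k_\pm(\rho)/r)>0$. Then on $\X$,
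\[
e^{-\alpha_0t_-}P_{t_-}(p_\rho/G)\le p_r/G\le e^{-\alpha_0t_+}P_{t_+}(p_\rho/G).
\]
\end{Proposition}

\begin{proof}
Upper signs refer to the upper bound and lower signs to the lower bound. Define the decreasing function $r(t)$, $t\ge0$, by
\[
k_\pm(r(t))=e^{t_\pm-t}k_\pm(r),
\]
and let $u(t,\theta)=p_{r(t)}(\theta)$. Then $r(t_\pm)=r$. Since $k_+(r)<r<k_-(r)$, we have $r(0)<\rho$ for the upper sign, and $\rho<r(0)<1$ for the lower sign.

Fix $\eps>0$. Take $n$ so large that $p_\rho\le\eps+nG$ (Lemma \ref{bdry}), and let $f=\min(p_\rho/G,n)$. Then
\begin{equation}\label{trunc}
p_\rho-\eps\le Gf\le p_\rho.
\end{equation}
On $[0,\infty)\times\X$ define
\[
\Phi=e^{-\alpha_0t}\,G\,P_tf,\qquad w=\pm\Phi+\eps\big(1+G/\til G+t\big).
\]
The function $w$ is smooth for $t>0$, and by Lemma \ref{conj},
\begin{equation}\label{strict}
\frac14\sum_{j=1}^4(L_j-\pa_t)w=-\eps.
\end{equation}
It suffices to prove that $\pm u\le w$. The proposition then follows by setting $t=t_\pm$, letting $n\to\infty$, and then letting $\eps\to0$.

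Suppose instead that $m:=\sup(\pm u-w)>0$. We have $0\le\Phi\le nG$ and $u\ge0$, and for the upper sign also $u\le p_\rho\le\eps+nG$. So for either sign,
\[
\pm u-w\le G\,(n-\eps/\til G)-\eps t.
\]
Hence $m<\infty$. Moreover, wherever $\pm u-w\ge m/2$, we have $G\ge m/(2n)$, $\til G\ge\eps/n$ and $t\le n\|G\|_\infty/\eps$. By \eqref{compact}, some maximizing sequence converges to a point $(t^*,\theta^*)\in[0,\infty)\times\X_0$.

\smallskip
\emph{Case 1: $t^*=0$.} By \eqref{trunc}, the limit points of $\Phi$ at $(0,\theta^*)$ lie between $\liminf p_\rho-\eps$ and $\limsup p_\rho$, where the limits are taken as $\theta\to\theta^*$. For the upper sign this gives
\[
m\le\limsup p_{r(0)}-\liminf p_\rho.
\]
For the lower sign it gives $m\le\limsup p_\rho-\liminf p_{\rho'}$ for any $\rho'\in(\rho,r(0))$. In both cases Lemma \ref{cont} yields $m\le0$, a contradiction.

\smallskip
\emph{Case 2: $t^*>0$.} By \eqref{strict}, there is an index $j$ with $(L_j-\pa_t)w(t^*,\theta^*)\le-\eps$. We grow from this $j$ only. Let $Q_\delta=\{(t,\theta):|t-t^*|\le\delta,\ |\theta-\theta^*|\le\delta\}$. Choose $\delta>0$ so small that
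\[
Q_{2\delta}\subset(0,\infty)\times\X,\qquad(L_j-\pa_t)w\le-\eps/2\ \text{ on }Q_{2\delta},\qquad e^\delta k_+(r(0))<\tfrac14.
\]
For $(t,\theta)\in Q_\delta$, grow from $j$ under $\PP_\theta$ up to the time
\[
\sigma=\delta\wedge\inf\{s:|\Theta(s)-\theta|\ge\delta\}<T.
\]
The coefficients of \eqref{sde} are bounded up to $\sigma$, so $\EE_\theta[\sigma]\ge c$ for some $c>0$ independent of $(t,\theta)\in Q_\delta$. Lemma \ref{step}, applied to the radius $r(t)$, and It\^o's formula give respectively
\[
\pm u(t,\theta)\le\EE_\theta[\pm u(t-\sigma,\Theta(\sigma))],\qquad
w(t,\theta)\ge\EE_\theta[w(t-\sigma,\Theta(\sigma))]+c\eps/2.
\]
Subtracting, we find that $\pm u-w\le m-c\eps/2$ throughout $Q_\delta$. This contradicts the choice of $(t^*,\theta^*)$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $h_r=r^{-\alpha_0}p_r/G$. Since $e^{-t_\pm}=(1\pm\rho)^2r/\rho$, Proposition \ref{compare} reads
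\begin{equation}\label{sandwich}
(1-\rho)^{2\alpha_0}P_{t_-}h_\rho\le h_r\le(1+\rho)^{2\alpha_0}P_{t_+}h_\rho,\qquad0<4r\le\rho<1.
\end{equation}

We first find the constant. Integrating \eqref{sandwich} against $\mu$ gives
\begin{equation}\label{mean}
(1-\rho)^{2\alpha_0}\mu(h_\rho)\le\mu(h_r)\le(1+\rho)^{2\alpha_0}\mu(h_\rho).
\end{equation}
These integrals are finite because $\mu(1/G)<\infty$. Both curves meet $\D$ almost surely, so
\begin{equation}\label{positive}
\lim_{\rho\uparrow1}p_\rho(\theta)=\PP_\theta[E(\D)]>0,\qquad\theta\in\X.
\end{equation}
Hence $\mu(h_\rho)>0$ for some $\rho$. By \eqref{mean}, the upper and lower limits of $\mu(h_r)$ as $r\to0$ lie in $(0,\infty)$, and their ratio is at most $(\frac{1+\rho}{1-\rho})^{2\alpha_0}$ for every $\rho$. So $\mu(h_r)$ tends to a limit $C_0\in(0,\infty)$, which depends only on $\kappa$. Letting $r\to0$ in \eqref{mean}, we get
\begin{equation}\label{meanrate}
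|\mu(h_\rho)-C_0|\le C\rho,\qquad0<\rho\le\tfrac12.
\end{equation}

Next we bound $\omega(r):=\|h_r-C_0\|_\infty$. If $4r\le\rho\le\frac12$, then $t_\pm\ge\log\frac{16}9>\frac12$, so Lemma \ref{mix} applies. Its second inequality, together with \eqref{sandwich} for $\rho=\frac12$, shows that $h_r\le C$ for all $r\le\frac18$. Its first inequality, applied to $h_\rho-C_0$, together with \eqref{sandwich} and \eqref{meanrate}, then gives
\[
\omega(r)\le C\rho+C\,\frac r\rho\,\omega(\rho),\qquad0<4r\le\rho\le\tfrac18.
\]
Suppose that $\omega(r)=O(r^\beta)$ on $(0,\frac18]$ for some $\beta\in[0,1)$. For small $r$ we may take $\rho=r^{1/(2-\beta)}$, and we get $\omega(r)=O(r^{1/(2-\beta)})$. This bound extends to $(0,\frac18]$ because $\omega$ is bounded there. Starting from $\beta=0$, we obtain in turn the exponents $\frac12,\frac23,\frac34,\dots$. So for every $\beta\in(0,1)$,
\begin{equation}\label{disc}
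p_r(\theta)=C_0\,G(\theta)\,r^{\alpha_0}(1+O(r^\beta)),\qquad\theta\in\X,\quad0<r\le\tfrac18,
\end{equation}
with an implicit constant depending only on $\kappa$ and $\beta$.

Finally, consider a general $(D,z_0)$. Exchanging $a_j$ with $b_j$ for both $j$ changes neither side of \eqref{main1}. So we may assume that $\varphi$ maps $a_1,b_1,a_2,b_2$ to $e^{i\theta_1},\dots,e^{i\theta_4}$ with $\theta\in\X$. Then
\[
G_{D;a_1,b_1;a_2,b_2}(z_0)=|\varphi'(z_0)|^{\alpha_0}G(\theta).
\]
Apply Schwarz's lemma and Koebe's distortion theorem to $\varphi$ on $\{|z-z_0|<R\}$. They show that $|\varphi'(z_0)|\le1/R$, and that the image of $\{|z-z_0|<r\}$ lies between the two discs with center $0$ and radii $|\varphi'(z_0)|\,r\,(1\pm r/R)^{-2}$. For $r\le R/16$, both radii are at most $2r/R\le\frac18$. So \eqref{disc} and conformal invariance give \eqref{main1}.

Since $G$ is bounded and $|\varphi'(z_0)|\le1/R$, formula \eqref{main1} with $\beta=\frac12$ implies \eqref{main2} for $r\le R/16$. For larger $r$, \eqref{main2} holds as soon as $C_0'\ge16^{\alpha_0}$.
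\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Sections \ref{sec-one} and \ref{sec-comp} cover both choices of $E(U)$, so only \eqref{positive} needs a new argument. Given $\eta_1$, the curve $\eta_2$ is a chordal SLE$_\kappa$ in a component $D_2$ of $\D\setminus\eta_1$. The set $\pa D_2\cap\D$ is nonempty and contained in $\eta_1$. Since $\pa D_2$ is locally connected, a conformal map from $\D$ onto $D_2$ extends continuously to the unit circle, and so sends some open arc into $\eta_1\cap\D$. For $\kappa>4$, chordal SLE$_\kappa$ hits any given open boundary arc with positive probability (\cite{RS}). Hence $\PP_\theta[\eta_1\cap\eta_2\cap\D\ne\emptyset]>0$, which is \eqref{positive}.
\end{proof}

\end{document}
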